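\documentclass{iopart}
\usepackage{iopams}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}

\title{Unbounded re-entrance of the $\PT$-symmetric phase: particle in a box and its lattice counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A broken $\PT$ symmetry can sometimes be restored by adding gain to the gain region and the mirror-image loss to the loss region. This effect has been found numerically in bounded windows of few-parameter models. We prove that it occurs arbitrarily deep in the broken phase. For a particle in a box, every bounded gain-loss profile that vanishes linearly at the center, however strong, acquires an entirely real spectrum when finitely many suitable $\delta$-function gains and their mirror losses are added. The same holds for the step $iZ\mathrm{sign}(x)$ with any $Z$, if we also allow pairs of the opposite sign with arbitrarily small total strength. On a uniform lattice with an even number $N$ of sites no such allowance is needed. Added gain raises the largest step compatible with a real spectrum from order $N^{-2}$ to at least $2/(eN)$ in units of the tunneling, a value that diverges in continuum units. We obtain this from the Toda equations in imaginary time. They give, for every $N$, a path of increasing gain that keeps the spectrum real up to the largest possible mean-square gain.
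\end{abstract}

\section{Introduction}
\label{sec:intro}
Hamiltonians with parity and time-reversal ($\PT$) symmetry~\cite{bender} are now a standard description of systems with balanced gain and loss, such as coupled optical waveguides~\cite{ruter}. Their spectrum is usually real for weak gain and complex for strong gain. For a particle in a box with the potential $V_Z(x)=iZ\mathrm{sign}(x)$, the first pair of levels becomes complex at $Z_c\approx4.48$~\cite{zz}, and further pairs follow as $Z$ grows~\cite{zl}. Joglekar and Bagchi~\cite{jb} added a localized pair $V_\xi(x)=i\xi[\delta(x-a)-\delta(x+a)]$ and found numerically that the extra gain can restore a real spectrum for $Z$ somewhat above $Z_c$. Such re-entrant phases were later found in Aubry-Andr\'e~\cite{liang} and Kitaev~\cite{agarwal} chains. These studies leave open how badly the symmetry can be broken and still be restored in this way.

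Work on thresholds suggests that there is little room. Power-law profiles have finite thresholds in the box and vanishing ones on a uniform $N$-site lattice~\cite{jss}. Luck~\cite{luck} derived the threshold $4Z_c/(N+1)^2$ for the lattice step, the smallest among all the sign patterns he enumerated. He obtained thresholds of order $1/N$ by interleaving gain and loss sites. Strong gain is compatible with a real spectrum if one also designs a real potential~\cite{nixon} or the tunneling~\cite{graefe}, and in special solvable cases such as the imaginary tangent potential~\cite{levai}. For uniform tunneling and purely imaginary potentials, Znojil has located the extreme exceptional points by computer algebra in short chains~\cite{z25}, and has treated a two-parameter subfamily for all $N$~\cite{z26}.

Here we allow only the operation used in Ref.~\cite{jb}, namely adding localized gain-loss pairs, but we allow more than one pair. The real potential stays zero and the tunneling stays uniform. We show that re-entrance then has no upper limit in the strength of the original potential, measured in continuum units. In the box we prove this for all bounded profiles that vanish linearly at the center, and for $V_Z$ up to an arbitrarily small correction. On the lattice we prove it for the step itself. All results are analytical and concern the entire spectrum.

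\section{Particle in a box with a general gain-loss profile}
\label{sec:box}
We set $\hbar^2/2m=1$ and take the box $|x|\leq L=1$. The Hamiltonian is
\begin{equation}
H_W=-\partial_x^2+iW(x),\qquad \psi(\pm1)=0,
\end{equation}
where $W$ is real and odd, and $W>0$ means gain. To treat extended and localized potentials together we write $W=Q'$, with $Q$ real, even and in $L^4(-1,1)$ (compare Ref.~\cite{ss}). For $f,g$ in the Sobolev space $H^1_0$ we define $\langle f|W|g\rangle=-\int Q\,(f^*g)'dx$. H\"older's inequality gives
\begin{equation}
\label{eq:holder}
|\langle f|W|g\rangle|\leq\|Q\|_4\left(\|f\|_4\|g'\|_2+\|f'\|_2\|g\|_4\right).
\end{equation}
Since $\|f\|_4\leq C\|f\|_2^{3/4}\|f'\|_2^{1/4}$, this form has relative bound zero with respect to the kinetic energy. Hence $H_W$ is a closed operator with compact resolvent~\cite{kato}. A jump $\xi$ of $Q$ at $x=a$ gives the usual condition $\psi'(a^+)-\psi'(a^-)=i\xi\psi(a)$. By $\PT$ symmetry the spectrum is invariant under complex conjugation. Multiplicities below are algebraic.

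Let $R_l=\pi^2(l+1/2)^2/4$ for $l=1,2,\ldots$. We need three properties.
i) {\it For all large $l$, the disk $|E|<R_l$ contains exactly $l$ eigenvalues.}
ii) {\it The resolvent is norm continuous in $Q\in L^4$.}
iii) {\it If the spectrum is real and simple for $Q$, it is real and simple for every real even $\tilde Q$ sufficiently close to $Q$ in $L^4$.}
Statements of this kind are familiar for bounded perturbations~\cite{lt}. We give the proof because we must control infinitely many levels under a singular perturbation.

The empty box has levels $\epsilon_n=(\pi n/2)^2$ and orthonormal states $e_n=\sin[\pi n(x+1)/2]$. Fix $l$ and put
\begin{equation}
d_n=|\epsilon_n-R_l|=\frac{\pi^2}{4}\left|n-l-\frac12\right|\left(n+l+\frac12\right).
\end{equation}
The operator $S_l=\sum_nd_n^{-1/2}|e_n\rangle\langle e_n|$ maps $L^2$ onto $H_0^1$. We have $\epsilon_n/d_n\leq 2l+2$ and $\sum_nd_n^{-2}\leq Cl^{-2}$. As $|e_n|\leq1$, the Hausdorff-Young inequality gives $\|\sum c_ne_n\|_4\leq(\sum|c_n|^{4/3})^{3/4}$. Combining it with H\"older's inequality, we find for $\|\phi\|_2=1$
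\begin{equation}
\|(S_l\phi)'\|_2\leq Cl^{1/2},\qquad
\|S_l\phi\|_4\leq\Big(\sum_nd_n^{-2}\Big)^{1/4}\leq Cl^{-1/2}.
\end{equation}
By Eq.(\ref{eq:holder}), $\|S_lWS_l\|\leq C_0\|Q\|_4$ with $C_0$ independent of $l$. For smooth $Q$ this norm is at most $\|Q'\|_\infty\max_n d_n^{-1}$, which vanishes as $l\rightarrow\infty$. By density it vanishes in this limit for every $Q\in L^4$.

Choose $l_0$ so that $\|S_lWS_l\|\leq1/4$ for $l\geq l_0$, and let $\|\tilde Q-Q\|_4\leq1/(4C_0)$. Then $\tilde W=\tilde Q'$ obeys $\|S_l\tilde WS_l\|\leq1/2$ for all $l\geq l_0$. On the circle $|E|=R_l$ we have $|\epsilon_n-E|\geq d_n$, so the bounded operator $D=\mathrm{diag}[(\epsilon_n-E)/d_n]$ satisfies $\|D^{-1}\|\leq1$. For $0\leq s\leq1$ the resolvent
\begin{equation}
(H_{s\tilde W}-E)^{-1}=S_l\left(D+isS_l\tilde WS_l\right)^{-1}S_l
\end{equation}
therefore exists on that circle and is norm continuous in $s$ and $\tilde Q$. This proves ii). The number of eigenvalues inside the circle is independent of $s$ and equals $l$ at $s=0$. This proves i), with the same $l_0$ for all these $\tilde Q$.

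Each annulus $R_l<|E|<R_{l+1}$ with $l\geq l_0$ thus holds exactly one eigenvalue, which is real by conjugation symmetry. If the remaining $l_0$ eigenvalues of $H_W$ are real and simple, we center small disjoint disks on them. By ii), each disk holds exactly one eigenvalue of $H_{\tilde W}$ when $\tilde Q$ is close to $Q$, and it is real for the same reason. This proves iii).

\section{Re-entrant $\PT$-symmetric phase at arbitrary strength}
\label{sec:phase}
Let $w(x)$ be a bounded, real, odd profile. We add equally spaced localized pairs,
\begin{equation}
\label{eq:comb}
W(x)=w(x)+\sum_{k=1}^{M-1}\xi_k\left[\delta(x-k/M)-\delta(x+k/M)\right].
\end{equation}
Our continuum result has two parts.

{\it (A) Suppose that $w(x)\leq Kx$ on $(0,1)$ for some constant $K$, however large. For every sufficiently large $M$ there are strengths $\xi_k$, all positive, for which the whole spectrum of $H_W$ is real and simple.}

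{\it (B) Let $w$ be any bounded odd profile, for example $Z\mathrm{sign}(x)$ with any $Z$, and let $\eta>0$. For every sufficiently large $M$ there are strengths $\xi_k$ for which the whole spectrum is real and simple, such that the negative ones lie at $k/M<\eta$ and have total magnitude less than $\eta$.}

The idea is to use the added gain to build up, on average, a steeper profile whose spectrum is real. We take
\begin{equation}
W_b(x)=\frac{\pi^2b}{2}\tan\frac{\pi x}{2},\qquad Q_b(x)=-\pi b\ln\cos\frac{\pi x}{2},
\end{equation}
where $b>0$ is not an integer. Although $W_b$ is not integrable, $Q_b$ lies in $L^4$. This is a $\PT$-symmetric Rosen-Morse I potential, and its real levels are known~\cite{levai}. We rederive them because we also need to know that they are simple and that there are no others.

With $z=-e^{-i\pi x}$ we have $i\tan(\pi x/2)=(1+z)/(1-z)$. Insert
\begin{equation}
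\psi=e^{-i\pi\kappa x/2}(1-z)\sum_{j\geq0}s_jz^j,\qquad E=\frac{\pi^2}{4}(\kappa^2+2b),
\end{equation}
with $s_0=1$, into the Schr\"odinger equation. The coefficient of $z^j$ gives
\begin{equation}
j(j+\kappa)(s_j-s_{j-1})+bs_{j-1}=0,\qquad j\geq1.
\end{equation}
For $\kappa=b/n-n$, which is not an integer, the recursion is solvable and $s_j=0$ for $j\geq n$. Then $\psi$ is smooth and vanishes at $x=\pm1$, so it is an eigenfunction with energy
\begin{equation}
\label{eq:levels}
E_n=\frac{\pi^2}{4}\left(n^2+\frac{b^2}{n^2}\right),\qquad n=1,2,\ldots
\end{equation}
These numbers are distinct, because $E_n=E_{n'}$ with $n\neq n'$ requires $b=nn'$. For $l>b^2$ the disk $|E|<R_l$ contains $E_1,\ldots,E_l$. By property i), Eq.(\ref{eq:levels}) is the whole spectrum and every level is simple.

Now we choose the strengths
\begin{equation}
\label{eq:xi}
\xi_k=\int_{(k-1)/M}^{k/M}\left[W_b(x)-w(x)\right]dx .
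\end{equation}
Let $F(x)=\int_0^{|x|}(W_b-w)\,dy$. The sum in Eq.(\ref{eq:comb}) is the derivative of the even step function $F_M(x)=F(\lfloor M|x|\rfloor/M)$. Hence $W$ has the primitive $Q_b+F_M-F$. As $M\rightarrow\infty$, $F_M\rightarrow F$ pointwise on $(-1,1)$, and both functions are bounded in modulus by $Q_b+\|w\|_\infty\in L^4$. Dominated convergence gives $\|F_M-F\|_4\rightarrow0$. By property iii), the spectrum of $H_W$ is real and simple for all large $M$.

It remains to check the signs. On $(0,1)$ we have $W_b(x)\geq\pi^3bx/4$. In case (A), any non-integer $b>4|K|/\pi^3$ makes all $\xi_k$ positive. In case (B), put $Z=\|w\|_\infty$. The integrand in Eq.(\ref{eq:xi}) can be negative only for $x<x_0=4Z/(\pi^3b)$. The negative strengths therefore lie at $k/M<x_0+1/M$ and have total magnitude at most $Zx_0/2$. Taking first $b$ and then $M$ large completes the proof.

To compare with Ref.~\cite{jb}, take $V_Z$ with any $Z>Z_c$ and switch it off in a thin layer $|x|<\eta$. By property ii), for small $\eta$ this system has at least as many complex eigenvalues as $V_Z$, and that number grows without bound with $Z$~\cite{zl}. Result (A) applies with $K=Z/\eta$. Thus {\it arbitrarily many complex pairs can be returned to the real axis at once, solely by adding gain to the gain region and loss to the loss region}. By property iii), the restored spectrum persists on an open set of strengths and positions, so it forms a phase. We do not estimate the size of that set or the required $M$.

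\section{From the continuum to the lattice}
\label{sec:lattice}
On a lattice the neutral layer can be removed. Consider $N\geq2$ sites with open ends and uniform tunneling $t_0=1$,
\begin{equation}
H(\gamma)=-\sum_{j=1}^{N-1}\left(|j\rangle\langle j+1|+|j+1\rangle\langle j|\right)+i\sum_{j=1}^N\gamma_j|j\rangle\langle j|,
\end{equation}
where the profile is real and odd, $\gamma_{N+1-j}=-\gamma_j$. The gain region is $j>n_c=(N+1)/2$. The eigenvalues $E_a$ satisfy
\begin{equation}
\label{eq:trace}
\sum_aE_a^2=\mathrm{Tr}\,H^2=2(N-1)-\sum_j\gamma_j^2 ,
\end{equation}
so a real spectrum requires $\sum_j\gamma_j^2\leq2(N-1)$. This limit can be reached without ever leaving the symmetric phase.

{\it (C) For every $N\geq 2$ there is a continuous path of odd profiles $\gamma(T)$, $T\geq0$, with $\gamma(0)=0$ and the following properties. The spectrum of $H(\gamma(T))$ is real and simple. Every difference $\gamma_{j+1}-\gamma_j$, and hence the gain on every site $j>n_c$, is nondecreasing in $T$. The limit $\gamma(\infty)$ exists, has $\sum_j\gamma_j^2=2(N-1)$, and is an exceptional point of order $N$. For all $j$,}
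\begin{equation}
\label{eq:gap}
\gamma_{j+1}-\gamma_j\geq\frac1N\quad(T\geq2N),\qquad
\gamma_{j+1}-\gamma_j\geq\frac{4}{eN}\quad(T=\infty).
\end{equation}

To prove (C), we connect $H(\gamma)$ to a Hermitian chain by a flow that preserves the spectrum. Consider the open Toda equations in imaginary time, posed as a boundary value problem,
\begin{equation}
\label{eq:toda}
\ddot u_j=2q_j-q_{j-1}-q_{j+1},\qquad u_j(0)=u_j(2T)=0 .
\end{equation}
Here $q_j=e^{u_j}$ for $1\leq j\leq N-1$, and $q_0=q_N=0$. The right-hand side is $(Aq)_j$, where $A$ is the positive definite tridiagonal matrix with entries $-1,2,-1$. So Eq.(\ref{eq:toda}) is the Euler-Lagrange equation of
\begin{equation}
\int_0^{2T}\Big(\frac12\,\dot u\cdot A^{-1}\dot u+\sum_je^{u_j}\Big)dt .
\end{equation}
This functional is continuous, coercive and strictly convex on $H_0^1$. Therefore Eq.(\ref{eq:toda}) has exactly one solution, and it is smooth. Uniqueness implies $u_{N-j}=u_j$ and $u(2T-t)=u(t)$; in particular $\dot u(T)=0$.

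Define $g_j(t)$ by $g_{j+1}-g_j=-\dot u_j$ and $\sum_jg_j=0$. This profile is odd. By Eq.(\ref{eq:toda}), the quantity $\dot g_j-(q_j-q_{j-1})$ is independent of $j$. Its sum over $j$ is zero, so it vanishes. Introduce
\begin{eqnarray}
J(t)&=&-\sum_j\sqrt{q_j}\left(|j\rangle\langle j+1|+|j+1\rangle\langle j|\right)+i\sum_jg_j|j\rangle\langle j|,\\
B(t)&=&\frac i2\sum_j\sqrt{q_j}\left(|j+1\rangle\langle j|-|j\rangle\langle j+1|\right).
\end{eqnarray}
The commutator $[B,J]$ is symmetric and tridiagonal, with diagonal entries $i(q_j-q_{j-1})$ and off-diagonal entries $\sqrt{q_j}(g_{j+1}-g_j)/2$. Thus $\dot J=[B,J]$, which is Flaschka's Lax equation~\cite{flaschka} continued to imaginary time, and all the $J(t)$ are similar. We set $\gamma_j(T)=g_j(0)$, so that $J(0)=H(\gamma(T))$. The matrix $J(T)$ is real, symmetric and tridiagonal with nonzero tunnelings. Its spectrum, and hence that of $H(\gamma(T))$, is real and simple.

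For continuity, note that $v(s)=u(Ts)$ solves $A^{-1}v''=T^2e^v$ on $[0,2]$. The linearization $-A^{-1}\partial_s^2+T^2\mathrm{diag}(e^{v_j})$ with Dirichlet conditions is positive definite. By the implicit function theorem $v$ depends smoothly on $T^2\geq0$, with $v=0$ at $T=0$. So $\dot u(0)=v'(0)/T$ is continuous in $T$ and vanishes as $T\rightarrow0$.

The remaining claims follow from a comparison principle. Call $\bar u$ a supersolution if $\ddot{\bar u}_j\leq(Ae^{\bar u})_j$ for all $j$. {\it If a solution $u$ and a supersolution $\bar u$ satisfy $u_j\leq\bar u_j$ for all $j$ at both ends of an interval, they do so throughout.} To see this, put $y_j=u_j-\bar u_j$ and $r_j=e^{u_j}-e^{\bar u_j}$, which have the same sign, and let $r_0=r_N=0$. Write $y^+=\max(y,0)$. Kato's inequality $(y^+)''\geq\mathbf{1}_{y>0}\,y''$, valid in the sense of distributions, gives
\begin{equation}
\frac{d^2}{dt^2}\sum_jy_j^+\geq\sum_j\left(2r_j^+-r_{j-1}^+-r_{j+1}^+\right)=r_1^++r_{N-1}^+\geq0 .
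\end{equation}
The nonnegative function $\sum_jy_j^+$ is convex and vanishes at both ends, so it is zero.

Any affine function of $t$ that is independent of $j$ is a supersolution, because the row sums of $A$ are nonnegative. In particular $u\leq0$. If $T'>T$, the solution for $T'$ thus lies below the solution for $T$ at $t=0$ and $t=2T$, and hence in between. Both vanish at $t=0$, so $\gamma_{j+1}-\gamma_j=-\dot u_j(0)$ is nondecreasing in $T$.

Next let $\omega=\pi/(2T)$. Direct substitution shows that $\bar q_j=j(N-j)\omega^2/\sin^2\omega t$ solves the differential equation in Eq.(\ref{eq:toda}). It corresponds to the solvable spin model of Ref.~\cite{graefe}. Since it diverges at $t=0$ and $t=2T$, comparison on slightly smaller intervals gives
\begin{equation}
\label{eq:barrier}
q_j(t)\leq\frac{j(N-j)\omega^2}{\sin^2\omega t}\leq\left(\frac{N\omega}{2\sin\omega t}\right)^2 .
\end{equation}
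Fix $0<\tau<2T$ and put $\Lambda=2\ln[2\sin(\omega\tau)/(N\omega)]$. Then $u_j(\tau)\leq-\Lambda$, and comparison with an affine function gives $u_j(t)\leq-\Lambda t/\tau$ on $[0,\tau]$. Differentiating at $t=0$, we obtain
\begin{equation}
\gamma_{j+1}-\gamma_j\geq\frac2\tau\ln\frac{2\sin\omega\tau}{N\omega}.
\end{equation}
For $T\geq2N$ and $\tau=N$, the argument of the logarithm is at least $4\sqrt2/\pi>\sqrt e$. For $\tau=eN/2$ and $T\rightarrow\infty$, it tends to $e$. These are the two bounds in Eq.(\ref{eq:gap}).

Lastly, $\gamma(T)$ is monotone and is bounded by Eq.(\ref{eq:trace}), so it converges. Eq.(\ref{eq:barrier}) at $t=T$ gives
\begin{equation}
\sum_aE_a^2=2\sum_jq_j(T)\leq\frac{\pi^2N(N^2-1)}{12T^2}.
\end{equation}
All eigenvalues of $H(\gamma(\infty))$ therefore vanish, and Eq.(\ref{eq:trace}) gives $\sum_j\gamma_j^2=2(N-1)$. An eigenvector is fixed by its first component, so there is a single Jordan block. This proves (C).

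We note that the existence of such an end point is known in another language. Real nilpotent Toda matrices with prescribed off-diagonal products occur in the work of Givental and Kim~\cite{gk} and of Rietsch~\cite{rietsch} on flag manifolds, where Rietsch obtains one by a convexity argument. What we add is the monotone path with real simple spectrum and the bounds in Eq.(\ref{eq:gap}), on which re-entrance depends.

By oddness, Eq.(\ref{eq:gap}) gives $\gamma_j\geq(j-n_c)/N$ for $j>n_c$ and $T\geq 2N$. Hence {\it every odd profile with $w_j\leq(j-n_c)/N$ in the gain region is brought into the symmetric phase by the nonnegative extra gain $\gamma_j-w_j$}. This includes a linear profile that reaches $(N-1)/(2N)\approx1/2$ at the edge. Without the extra gain, a linear profile breaks the symmetry when its edge value is about $49/N^2$~\cite{jss}.

We now turn to the step $w_j=\Gamma\mathrm{sign}(j-n_c)$ with $N=2n$. Let $\Gamma_N^*$ be the supremum of those $\Gamma$ for which some odd profile with $\gamma_j\geq\Gamma$ on the entire gain region has a real spectrum.

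{\it (D) There is a constant $C_1$ such that the step alone has complex eigenvalues for all $\Gamma>C_1/N^2$. With added gain,}
\begin{equation}
\label{eq:gstar}
\frac{2}{eN}\leq\Gamma_N^*\leq\frac{4\pi+o(1)}{\ln N},
\end{equation}
{\it where $o(1)$ refers to $N\rightarrow\infty$. For every $\Gamma<2/(eN)$ the restored spectrum can be made simple.}

The lower bound and the last sentence follow from (C). Indeed, the smallest gain is $\gamma_{n+1}=(\gamma_{n+1}-\gamma_n)/2$, and it exceeds any $\Gamma<2/(eN)$ at large finite $T$.

For the other two claims we cut the central bond. Let $H_L$ and $H_R$ be the two halves, and let $G_L(E)$ and $G_R(E)$ be the diagonal elements of $(E-H_{L,R})^{-1}$ at sites $n$ and $n+1$. Then
\begin{equation}
\label{eq:cut}
\Phi(E)=1-G_L(E)G_R(E)=\frac{\det(E-H)}{\det(E-H_L)\det(E-H_R)}.
\end{equation}

Consider first the step alone. By Eq.(\ref{eq:trace}) we may assume $\Gamma\leq2$. With $E=i\Gamma+2\cos k$ we have $G_R=\sin nk/\sin(n+1)k$, and the eigenvalue condition becomes
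\begin{equation}
\label{eq:step}
(\cos k-G_L)\sin nk+\sin k\cos nk=0 .
\end{equation}
Here, with $k_l=\pi l/(n+1)$,
\begin{equation}
G_L=\frac{2}{n+1}\sum_{l=1}^n\frac{\sin^2k_l}{2\cos k+2i\Gamma-2\cos k_l}.
\end{equation}
On the disk $|nk-\pi|\leq1$ we have $2\cos k=2+O(n^{-2})$ and $\sin k\cos nk=O(n^{-1})$. Let $\Gamma n^2$ exceed a large absolute constant. Then every denominator has imaginary part at least $\Gamma$, and those with $k_l^2\leq\Gamma$ have modulus at most $4\Gamma$. The latter terms carry total weight at least $c\Gamma^{3/2}$, where $c>0$ is absolute. So $|\mathrm{Im}\,G_L|\geq c\sqrt\Gamma/16$, and $|\cos k-G_L|\geq c\sqrt\Gamma/32$ on the disk. On its boundary $|\sin nk|$ is bounded below, so the first term of Eq.(\ref{eq:step}) dominates the second. By Rouch\'e's theorem there is a root in the disk, and it has $\mathrm{Im}\,E=\Gamma+O(n^{-2})>0$.

For the upper bound, suppose that $\gamma_j\geq\Gamma>0$ for $j>n$ and that the spectrum is real. The numerical range of $H_R$ lies in $|\mathrm{Re}\,E|\leq2$, $\mathrm{Im}\,E\geq\Gamma$, and that of $H_L$ lies in the conjugate set. Hence $\Phi$ is analytic in the strip $|\mathrm{Im}\,E|<\Gamma/2$, with $|\Phi|\leq1+4/\Gamma^2$ there and $|\Phi(4)|\geq3/4$. Its zeros are the $N$ eigenvalues $E_a\in[-2,2]$, whose sum is zero. The function $\tanh[\pi(E-E_a)/(2\Gamma)]$ maps the strip conformally onto the unit disk, so the Schwarz lemma gives
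\begin{equation}
\frac34\leq\Big(1+\frac4{\Gamma^2}\Big)\prod_a\tanh\frac{\pi(4-E_a)}{2\Gamma}
\leq\Big(1+\frac4{\Gamma^2}\Big)\exp\left(-2Ne^{-4\pi/\Gamma}\right).
\end{equation}
The last step uses $\ln\tanh x\leq-2e^{-2x}$ and the convexity of the exponential. Thus $2N\leq e^{4\pi/\Gamma}\ln[4(1+4/\Gamma^2)/3]$, which yields the upper bound in Eq.(\ref{eq:gstar}) and proves (D).

With lattice spacing $2L/(N+1)$, the step has the continuum strength $Z=(N+1)^2\Gamma/4$, and its threshold tends to $Z_c\approx4.48$~\cite{luck}. Result (D) says that {\it added gain restores the symmetry for every $Z\leq N/(2e)$}. The re-entrant range on the lattice therefore grows at least linearly with $N$ in continuum units. The restoring gain is of the order of the tunneling, so this construction has no finite continuum limit and does not imply the results of Sec.~\ref{sec:phase}.

\section{Conclusions}
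\label{sec:conc}
We have shown that the re-entrance found in Ref.~\cite{jb} is not confined to the vicinity of the first threshold. In the box, finitely many localized gains restore a real spectrum for every bounded profile that vanishes linearly at the center. On a uniform lattice, added gain raises the admissible step by at least a factor of order $N$ and the admissible linear profile by a factor of order $N^2$. A chain with gain on one whole half and loss on the other can have a real spectrum at root-mean-square gain up to $t_0\sqrt{2(N-1)/N}$, and this value is optimal.

Two questions remain open. We have not proved that the continuum step with arbitrary $Z$ can be restored with positive $\xi_k$ alone: our argument needs either an arbitrarily thin neutral layer or an arbitrarily weak correction of the opposite sign. We have also not determined the order of $\Gamma_N^*$ between the two bounds in Eq.(\ref{eq:gstar}).

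\end{document}
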